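# On the estimation of many quantum observables from separate measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well the expectations of a list of quantum observables can be estimated, on average over the list, from $n$ copies of an unknown state that are measured one at a time or in batches. Nothing is assumed about the dimension, the length of the list or the commutation relations.

We study two losses. For the quadratic loss, repeating one single-copy measurement gives a risk of at most $(1+o(1))V/(2\sqrt n)$, where $V$ is the total variance of the observables. The constant is optimal, even among adaptive procedures. With batches of $k=o(n)$ copies, $n$ is replaced by $nk$. If one only asks for accuracy $\varepsilon$ on all but a fraction $\gamma$ of the list, the optimal number of single-copy measurements is of order $\gamma^{-1}\varepsilon^{-4}$.

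## 1 Introduction

Noncommuting observables cannot be measured together on one copy of a state. This paper evaluates the statistical cost of this fact when joint measurements of many copies are not available.

If every one of $M$ observables must be estimated accurately, the cost is very large. Single-copy procedures may need nearly $M$ copies (Chen, Cotler, Huang and Li, 2021). Collective measurements need only $O(\varepsilon^{-2}\log^2M)$ copies, as shown by Grewal, Pelecanos, Spilecki, Tang and Wright (2026) and by Jeronimo, Huang and Liu (2026).

The situation changes when errors are averaged over the list. Aaronson (2007) proved that single-copy measurements then succeed with a number of copies proportional to the logarithm of the dimension. Li (2026) recently removed the dimension. His adaptive single-copy procedure reaches an average squared error of order $\eta$ with $O(\eta^{-2}\log^3M)$ copies, and it runs in polynomial time. With one collective measurement of $n$ copies, Grewal et al. (2026) obtain the error $2/n$, which involves neither the dimension nor $M$.

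These results leave open whether separate measurements also admit a rate free of both parameters, and what that rate is. We answer both questions.

Our framework is as follows. The unknown state $\rho$ is a density matrix on a space $\mathcal H$ of finite dimension $d$. Given Hermitian operators $O_1,\dots,O_M$, we set
$$\theta_j(\rho)=\operatorname{tr}(\rho O_j),\qquad V(\rho)=\sum_{j=1}^M\left[\operatorname{tr}(\rho O_j^2)-\theta_j^2(\rho)\right].$$
A *measurement* is a finite family $(E_x)$ of positive operators summing to the identity. An *estimator* $\widehat\theta$ is an $\mathbb R^M$-valued function of the outcome of a measurement of $\rho^{\otimes n}$.

- For $n=Nk$, the estimator is *$k$-separable* if each $E_x$ is a sum of tensor products of $N$ positive operators on $\mathcal H^{\otimes k}$. This covers all procedures that measure $N$ batches of $k$ copies in turn and choose each measurement in view of the previous outcomes.
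- Such a procedure with $k=1$ is called *sequential*.

Theorem 1 deals with the quadratic loss and all batch sizes. Theorem 2 gives the optimal dimension-free sample size for Aaronson's problem of predicting most observables.

Several tools are borrowed. Passing from priors to the worst case through the pretty good measurement goes back to Harrow and Winter (2012). It was applied to the estimation of observables by Grewal et al. and by Jeronimo et al. The latter also introduced the posterior updating of this measurement that we use in Section 5. The new step is to regard the outcomes as indirect observations in a linear inverse problem, and to invert it.

Our upper bounds rest on a minimax argument and, unlike Li's, give no efficient algorithm. They do not close the gap between $\log M$ and $\log^2M$ in the collective problem where all observables must be accurate.

**Notation.** We write $|\cdot|$ for the Euclidean norm and $\|O\|$ for the operator norm. For probabilities $Q,Q'$ on a finite set, $h^2(Q,Q')=1-\sum_x\sqrt{Q(x)Q'(x)}$. We set
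$$\mu_N=\frac2N\quad\text{for }N\le4,\qquad \mu_N=\frac1{2(\sqrt N-1)}\quad\text{for }N\ge4,$$
so that $\mu_N\le2/\sqrt N$ for all $N\ge1$.

## 2 A toy example

Let $\sigma_1,\dots,\sigma_M$, with $M\ge2$, be pairwise anticommuting Hermitian matrices with square $I$. Put $\sigma(u)=\sum_ju_j\sigma_j$. Since $\sigma(u)^2=|u|^2I$, every state satisfies $|\theta(\rho)|\le1$ for this list. Conversely, for $|\theta|\le1$,
$$\rho_\theta=d^{-1}\left(I+\sigma(\theta)\right)\tag{2.1}$$
is a state with expectations $\theta$.

The operators $2^{-M}(I+\sigma(s)/\sqrt M)$, $s\in\{-1,1\}^M$, form a measurement whose outcome has mean $\theta/\sqrt M$. Repeat it $n$ times and multiply the average outcome by $a\sqrt M$. The quadratic risk is at most $(1-a)^2+a^2M^2/n$. The unbiased choice $a=1$ therefore gives the bound $M/n$ per observable, while the best $a$ gives
$$\frac{M}{M^2+n}\le\frac1{2\sqrt n}.$$

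Thus the incompatibility that makes the measurement noisy also forces $\theta$ to be small, and shrinkage exploits this. To treat an arbitrary list we need a substitute for the inequality $|\theta|\le1$.

## 3 The Bayesian problem

### 3.1 A Markov operator

Let $\nu$ be a probability on a finite set $Y$ and $(\rho_y)_{y\in Y}$ a family of states. We always discard points of zero mass. Put $\overline\rho=\sum_y\nu(y)\rho_y$, take inverses on its range, and let $\Pi$ be the projector on its kernel. The *pretty good measurement* of $\nu$ is
$$E_x=\nu(x)\left[\overline\rho^{\,-1/2}\rho_x\,\overline\rho^{\,-1/2}+\Pi\right],\qquad x\in Y.$$
Its outcome has distribution $\nu$ when $y$ is drawn from $\nu$. On the real space $L_2(\nu)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|_\nu$, define the Markov operator
$$Pf(y)=\sum_x\operatorname{tr}(E_x\rho_y)f(x).$$

The next inequality is the Cauchy–Schwarz step behind the near-optimality results of Barnum and Knill (2002) and of Mishra, Lami and Wilde (2025).

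**Lemma 1.** *The operator $P$ is self-adjoint with spectrum in $[0,1]$. If $O$ is Hermitian and $g(y)=\operatorname{tr}(\rho_yO)$, then*
$$\langle g,f\rangle^2\le\operatorname{tr}(\overline\rho\,O^2)\,\langle f,Pf\rangle\quad\text{for all }f\in L_2(\nu).\tag{3.1}$$

*Proof.* Set $Tf=\overline\rho^{\,-1/4}\left(\sum_y\nu(y)f(y)\rho_y\right)\overline\rho^{\,-1/4}$, a Hermitian matrix. Then $\langle f,Pf'\rangle=\operatorname{tr}(Tf\,Tf')$. Hence $P$ is self-adjoint and positive, and it is a contraction because it is Markov.

Moreover $\langle g,f\rangle=\operatorname{tr}(\overline\rho^{\,1/4}O\overline\rho^{\,1/4}\,Tf)$. Two applications of the Cauchy–Schwarz inequality give
$$\langle g,f\rangle^2\le\operatorname{tr}(\overline\rho^{\,1/2}O\overline\rho^{\,1/2}O)\operatorname{tr}\left((Tf)^2\right)\le\operatorname{tr}(\overline\rho\,O^2)\langle f,Pf\rangle.\qquad\square$$

### 3.2 A basic risk bound

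Inequality (3.1) says that $g$ has little weight on the eigenvectors that $P$ transmits poorly. In the language of inverse problems it is a source condition, and it calls for a linear filter in the manner of Pinsker (1980).

**Proposition 1.** *Draw $y$ from $\nu$ and apply the pretty good measurement of $\nu$ to each of $N$ copies of $\rho_y$, with outcomes $X_1,\dots,X_N$. For every Hermitian $O$ there is a function $\varphi$ on $Y$ such that*
$$\mathbb E\left[\left(\frac1N\sum_{t=1}^N\varphi(X_t)-g(y)\right)^2\right]\le\mu_N\,\overline v,\qquad\overline v=\sum_y\nu(y)\left[\operatorname{tr}(\rho_yO^2)-g^2(y)\right].$$

*Proof.* Let $(e_i)$ be an orthonormal eigenbasis of $P$ with eigenvalues $p_i$, and put $g_i=\langle g,e_i\rangle$. Taking $f=e_i$ in (3.1) shows that $g_i=0$ when $p_i=0$, so we restrict all sums to $p_i>0$. Taking $f=\sum_ig_ie_i/p_i$ gives $\sum_ig_i^2/p_i\le\operatorname{tr}(\overline\rho\,O^2)$. Subtracting $\|g\|_\nu^2$, we obtain
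$$\sum_ig_i^2\,\frac{1-p_i}{p_i}\le\overline v.\tag{3.2}$$

Given $y$, the $X_t$ are i.i.d., and $\nu$ is invariant under $P$. The risk therefore equals
$$\|P\varphi-g\|_\nu^2+N^{-1}\left(\|\varphi\|_\nu^2-\|P\varphi\|_\nu^2\right).$$
With $\varphi=\sum_iNp_i\left[1+(N-1)p_i^2\right]^{-1}g_ie_i$, this becomes
$$\sum_ig_i^2\,\frac{1-p_i^2}{1+(N-1)p_i^2}.$$

By (3.2), it remains to check that $p+p^2\le\mu_N\left[1+(N-1)p^2\right]$ on $[0,1]$. The right-hand side minus the left-hand side equals
$$\frac{(1-p)\left[2-(N-2)p\right]}N\quad\text{if }N\le4,\qquad\mu_N\left[1-(\sqrt N-1)p\right]^2\quad\text{if }N\ge4.$$
Both expressions are nonnegative. $\square$

We shall pass from priors to the worst case by the following form of the minimax theorem.

**Lemma 2.** *Let $Y$ be finite and $Z\subset\mathbb R^Y$. Assume that every convex combination of elements of $Z$ is coordinatewise at least as large as some element of $Z$. Assume also that for each probability $\nu$ on $Y$, some $z\in Z$ satisfies $\sum_y\nu(y)z_y\le0$. Then, for every $\eta>0$, some $z\in Z$ satisfies $\max_yz_y<\eta$.*

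*Proof.* Otherwise the convex set $Z+\mathbb R_+^Y$ does not meet the open set $(-\infty,\eta)^Y$. A separating hyperplane then provides a probability $\nu$ with $\sum_y\nu(y)z_y\ge\eta$ on $Z$, a contradiction. $\square$

## 4 The case of the quadratic loss

For $n=Nk$, let $R(n,k)$ be the smallest number $R$ with the following property. For every $d$, every list and every $\eta>0$, some $k$-separable estimator satisfies
$$\mathbb E_\rho\left[|\widehat\theta-\theta(\rho)|^2\right]\le R\,V(\rho)+\eta\quad\text{for all states }\rho.$$

**Theorem 1.** *For all positive integers $N$ and $k$, with $n=Nk$,*
$$\max\left\{\frac2{n+4},\ \frac1{2(\sqrt{nk}+1)}\right\}\le R(n,k)\le\frac{\mu_N}k.\tag{4.1}$$
*The upper bound is achieved by applying the same measurement to each batch and averaging a function of the outcomes.*

The lower bound uses the following inequality, of the type introduced by Gill and Massar (2000). It is proved in Section 6.1.

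**Lemma 3.** *Consider the states (2.1) with $M=m+1$ and $\theta$ on the unit sphere $S^m$. Let $p_x(\theta)$ be the outcome probabilities of a measurement of $\rho_\theta^{\otimes n}$ whose operators are tensor products over $N$ batches of size $k$. Let $\nabla$ be the gradient along the sphere. Then, omitting outcomes with $p_x\equiv0$,*
$$J(\theta)=\sum_x\frac{|\nabla p_x(\theta)|^2}{p_x(\theta)}\le nk\quad\text{for almost all }\theta.$$
*For the three Pauli matrices on $\mathbb C^2$, the bound improves to $n$.*

*Proof of Theorem 1.* We begin with the upper bound for $k=1$. To a measurement $(E_x)$ on $\mathcal H$ and vectors $\varphi(x)\in\mathbb R^M$, associate the operators
$$B_j=\sum_x\varphi_j(x)E_x,\qquad S=\sum_x|\varphi(x)|^2E_x.$$
The set of all such $(B,S)$ is convex, since one can choose at random between two measurements. With $b_j=\operatorname{tr}(\rho B_j)$, the average of $N$ independent runs has risk
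$$r(\rho;B,S)=|b-\theta(\rho)|^2+N^{-1}\left[\operatorname{tr}(\rho S)-|b|^2\right].\tag{4.2}$$
This is convex in $(B,S)$ because $1-N^{-1}\ge0$.

Let $Y$ be a finite set of states containing $I/d$, and let $0<\eta\le1$. For any prior on $Y$, the measurement in Proposition 1 does not depend on $O$. Summing that proposition over the list shows that Lemma 2 applies to the vectors $\left(r(\rho;B,S)-\mu_NV(\rho)\right)_{\rho\in Y}$. We obtain $(B,S)$ such that $r\le\mu_NV+\eta$ on $Y$.

Both terms of (4.2) are nonnegative. The inequality at $I/d$ therefore bounds $\operatorname{tr}S$ independently of $Y$. It also bounds the $B_j$, since $(v^*B_jv)^2\le v^*Sv$ for unit vectors $v$. Hence $r-\mu_NV$ is Lipschitz in $\rho$, with a constant that does not depend on $Y$. Choosing a fine enough net $Y$ gives $r\le\mu_NV+2\eta$ for all states.

For general $k$, apply this result on $\mathcal H^{\otimes k}$ to the averages of the $O_j$ over the $k$ factors. In the state $\rho^{\otimes k}$ these have expectations $\theta(\rho)$ and total variance $V(\rho)/k$.

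For the lower bound we use the van Trees inequality (see Gill and Levit, 1995) in the model of Lemma 3, where $V=m$. After splitting outcomes, we may assume that the operators of the measurement are tensor products. Let $\lambda$ be the uniform probability on $S^m$. The coordinate functions are eigenfunctions of the spherical Laplacian with eigenvalue $-m$, so that
$$\int(\nabla p_x-m\theta p_x)\,d\lambda=0.$$
Since $\theta\cdot\nabla p_x=0$ and $|\theta|=1$, it follows that
$$\sum_x\int(\widehat\theta(x)-\theta)\cdot(\nabla p_x-m\theta p_x)\,d\lambda=m.$$
The Cauchy–Schwarz inequality then gives
$$\int\mathbb E_{\rho_\theta}\left[|\widehat\theta-\theta|^2\right]d\lambda\ge\frac{m^2}{m^2+\int J\,d\lambda}.\tag{4.3}$$

Lemma 3 now yields $R(n,k)\ge m/(m^2+nk)$, which is at least $1/(2m)$ for $m=\lceil\sqrt{nk}\rceil$. The Pauli matrices, for which $m=2$, yield $R(n,k)\ge2/(4+n)$. $\square$

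**Interpretation.** When $n/k$ tends to infinity, (4.1) gives
$$R(n,k)\sim\frac1{2\sqrt{nk}}.$$
In the worst case, adaptation and nonlinear estimators thus bring no first-order gain over one fixed measurement followed by averaging.

At the other end, $R(n,k)\sim2/n$ for $N\le4$. Cutting the sample into four batches then costs asymptotically nothing compared with a fully collective measurement. In between we do not identify the constant, but the ratio of the two sides of (4.1) is at most $4/3+o(1)$, uniformly in $k$.

If $\|O_j\|\le1$ and $(q_j)$ is a probability vector, the theorem applies to the list $\sqrt{q_j}\,O_j$, for which $V\le1$. Single copies then give a weighted squared error of $(1+o(1))/(2\sqrt n)$, whatever $M$ and $d$. By (4.3), anticommuting observables show that this is sharp.

## 5 Estimating most of the observables

### 5.1 The optimal sample size

Suppose now that $\|O_j\|\le1$ and that $(q_j)$ is a probability vector. Following Aaronson (2007), we measure the loss by the weight of the observables that are poorly estimated. Let
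$$\Gamma(n,\varepsilon)=\sup_{d,\,(O_j),\,(q_j)}\ \inf_{\widehat\theta}\ \sup_\rho\ \sum_jq_j\,\mathbb P_\rho\left[|\widehat\theta_j-\theta_j(\rho)|>\varepsilon\right],$$
where the infimum runs over sequential estimators based on $n$ copies. Theorem 1 and Markov's inequality bound $\Gamma$ by a multiple of $(n\varepsilon^4)^{-1/2}$. The true order is the square of this.

**Theorem 2.** *There are universal constants $c,C>0$ such that, for $n\ge1$ and $0<\varepsilon\le1/6$,*
$$\frac c{1+n\varepsilon^4}\le\Gamma(n,\varepsilon)\le\frac C{1+n\varepsilon^4}.$$

For small $\gamma$, a number of copies of order $\gamma^{-1}\varepsilon^{-4}$ is therefore necessary and sufficient to bring the expected weight of errors below $\gamma$. The exponent 4 also appears in the lower bounds of Chen, Gong and Ye (2024) for the uniform estimation of Pauli observables.

### 5.2 Two auxiliary results

We return to the setting of Section 3, with $\|O\|\le1$. The first result bounds from below the information that one outcome carries about a rare event. Both results are proved in Section 6.

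**Lemma 4.** *Let $A,B\subset Y$ satisfy $\nu(A)\ge1/2$, $\nu(B)>0$ and $\min_Bg-\max_Ag\ge w$, with $0<w\le1$. Let $Q_A$ and $Q_B$ be the distributions of the outcome of the pretty good measurement of $\nu$, given $y\in A$ and given $y\in B$. Then*
$$h^2(Q_A,Q_B)\ge\nu(B)\,w^4/72.$$

A *stage of size $\ell$* uses $2\ell$ fresh copies.

- Each of the first $\ell$ copies is measured with the pretty good measurement of the current posterior distribution.
- The last $\ell$ copies are all measured with the pretty good measurement of the posterior reached after the first $\ell$.

This procedure does not depend on $O$.

**Proposition 2.** *Let $T$ be a function of the outcomes observed before a stage of size $\ell$, with $\mathbb P[|T-g(y)|>r]\le u$ for some $r\ge0$ and $u>0$. For every $w\in(0,1]$ there is a function $T'$ of the outcomes available after the stage such that*
$$\mathbb P\left[|T'-g(y)|>r+w\right]\le\frac u4+\frac{1200}{\ell w^4}.$$

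### 5.3 Proof of the upper bound in Theorem 2

Since $\Gamma\le1$, we may assume $n\ge16$. Fix a prior with finite support. Let $i_0$ be the largest integer such that $n2^{-i_0/2}\ge16$. For $0\le i\le i_0$, set
$$\ell_i=\left\lceil n2^{-i/2}/16\right\rceil,\qquad w_i=\varepsilon\,2^{-i/8}/26.$$
Then $2\sum_i\ell_i\le n$ and $\sum_iw_i\le\varepsilon/2$.

Perform stages of sizes $\ell_{i_0},\dots,\ell_0$, in this order. For each $j$, apply Proposition 2 repeatedly to $O_j$, starting from $T=0$, $r=0$ and $u=1$. The final estimate misses $\theta_j$ by more than $\varepsilon/2$ with probability at most
$$4^{-(i_0+1)}+\sum_{i=0}^{i_0}4^{-i}\,\frac{1200}{\ell_iw_i^4}\le\left(\frac{16}n\right)^4+\frac{1200\cdot16\cdot26^4}{n\varepsilon^4}\sum_{i\ge0}2^{-i}\le\frac{C_1}{n\varepsilon^4}.$$
The same measurements serve all $j$, so this also bounds the Bayes risk of the weighted loss at accuracy $\varepsilon/2$.

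Now let $Y$ be a finite $\eta$-net of the states for the trace norm, with $\eta\le\varepsilon/2$. A random choice between sequential estimators is again sequential. Lemma 2 therefore provides one whose risk at accuracy $\varepsilon/2$ is at most $C_1/(n\varepsilon^4)+\eta$ throughout $Y$.

Replacing a point of $Y$ by a state within distance $\eta$ changes each $\theta_j$ by at most $\eta$, and each probability by at most $n\eta$. The risk at accuracy $\varepsilon$ is thus at most $C_1/(n\varepsilon^4)+(n+1)\eta$ for all states. We conclude by letting $\eta$ tend to zero. $\square$

## 6 Proofs

### 6.1 Proof of Lemma 3

Fix $\theta\in S^m$ and set $\Pi^\pm=(I\pm\sigma(\theta))/2$. These are projectors of rank $d/2$. The state of one batch is
$$\omega=\rho_\theta^{\otimes k}=c_0\Pi_0,\qquad\Pi_0=(\Pi^+)^{\otimes k},\quad c_0=(2/d)^k.$$
Let $\Pi_1$ be the sum of the $k$ tensor products with one factor $\Pi^-$ and $k-1$ factors $\Pi^+$.

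For a unit vector $u\perp\theta$, the unitary $\sigma(u)$ exchanges the ranges of $\Pi^+$ and $\Pi^-$. Write $\sigma(u)^{(i)}$ for its action on the $i$-th factor and put $A_u=\sum_i\sigma(u)^{(i)}\Pi_0$. Then
$$\partial_u\omega=\frac{c_0}2(A_u+A_u^*),\qquad A_u=\Pi_1A_u\Pi_0,\qquad A_u^*A_u=k\Pi_0.$$
If $E\ge0$ and $p=\operatorname{tr}(E\omega)$, the Cauchy–Schwarz inequality gives
$$(\partial_up)^2\le c_0^2\,|\operatorname{tr}(EA_u)|^2\le c_0^2\,k\operatorname{tr}(E\Pi_1)\operatorname{tr}(E\Pi_0).$$
Choosing $u$ along the gradient, we get
$$|\nabla p|^2\le p\operatorname{tr}(E\Omega),\qquad\Omega=c_0k\Pi_1,\qquad\operatorname{tr}\Omega=k^2.\tag{6.1}$$
When $d=2$, all the $A_u$ have the same one-dimensional range. We may then replace $\Pi_1$ by the projector on this line, and $\operatorname{tr}\Omega=k$.

Now write $E_x=\bigotimes_{t=1}^NE_{x,t}$ and $p_x=\prod_tp_{x,t}$. Each $p_{x,t}$ is a polynomial in $\theta$, so it is either identically zero on the sphere or positive almost everywhere. Expand
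$$J=\sum_xp_x\Big|\sum_t\nabla\log p_{x,t}\Big|^2.$$

A cross term between batches $s\ne t$ is a sum, over an orthonormal tangent basis, of expressions $\sum_x\operatorname{tr}(E_xW)$. Here $W$ has the factor $\partial_u\omega$ in positions $s$ and $t$, and the factor $\omega$ elsewhere. The omitted outcomes contribute zero to this sum, which therefore equals $(\operatorname{tr}\partial_u\omega)^2=0$.

By (6.1), the diagonal term of batch $t$ is at most $\sum_x\operatorname{tr}(E_xW')$, where $W'$ has the factor $\Omega$ in position $t$ and $\omega$ elsewhere. This sum equals $\operatorname{tr}\Omega$. Hence $J\le N\operatorname{tr}\Omega$, which proves both assertions. $\square$

### 6.2 Proof of Lemma 4

Put $\alpha=\nu(A)$ and $\beta=\nu(B)$, so that $\beta\le1/2\le\alpha$. Let $f=\mathbf 1_B/\beta-\mathbf 1_A/\alpha$ and $h=h(Q_A,Q_B)$. Since $\langle g,f\rangle\ge w$ and $\|O\|\le1$, Lemma 1 gives
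$$w^2\le\langle f,Pf\rangle=\sum_xf(x)\left[Q_B(x)-Q_A(x)\right].$$
By the Cauchy–Schwarz inequality,
$$w^4\le2h^2\sum_xf^2\left(\sqrt{Q_A}+\sqrt{Q_B}\right)^2\le2h^2\sum_xf^2\left[8Q_A+2\left(\sqrt{Q_B}-\sqrt{Q_A}\right)^2\right].$$

The unconditional distribution of the outcome is $\nu$, so $Q_A\le2\nu$. Moreover $\|f\|_\nu^2\le2/\beta$ and $\max|f|=1/\beta$. With $z=h^2/\beta$ we obtain $w^4\le64z+8z^2$. Since $w\le1$, this implies $z\ge w^4/72$. $\square$

### 6.3 Proof of Proposition 2

We may assume $u\le1$. Consider the events
$$A=\{|g(y)-T|\le r\},\qquad B=\{g(y)>T+r+w\},\qquad B'=\{g(y)<T-r-w\}.$$
Given the outcomes that precede the stage, they correspond to fixed subsets of $Y$. For $0\le t\le\ell$, let $\alpha_t$ and $\beta_t$ be the posterior probabilities of $A$ and $B$ after $t$ steps of the stage.

Let $F$ be the event that $\alpha_t<1/2$ for some $t\le\ell$. The martingale $1-\alpha_t$ has mean at most $u$, so Doob's inequality gives $\mathbb P[F]\le2u$.

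On $F^c$ we keep $T'=T$. Let $\tau$ be the first $t\le\ell$ at which $\alpha_t<1/2$ or $\beta_t\le u/32$, with $\tau=\infty$ if there is none. For $t<\min(\tau,\ell)$, Bayes' formula shows that the conditional expectation of $\sqrt{\alpha_{t+1}\beta_{t+1}}$ equals
$$\sqrt{\alpha_t\beta_t}\,\left[1-h^2(Q_A,Q_B)\right],$$
where $Q_A$ and $Q_B$ refer to the current posterior. By Lemma 4, the expected decrease is at least
$$\sqrt{\alpha_t\beta_t}\;\frac{\beta_tw^4}{72}\ge\frac{\sqrt u\,w^4}{576}\,\beta_t.$$

We sum these decreases up to time $\min(\tau,\ell)$. Since $\mathbb E\sqrt{\alpha_0\beta_0}\le\sqrt u$, we obtain
$$\frac{576}{w^4}\ge\sum_{t=0}^{\ell-1}\mathbb E\left[\beta_t\mathbf 1_{\tau>t}\right]=\sum_{t=0}^{\ell-1}\mathbb P[B,\ \tau>t]\ge\ell\,\mathbb P[B,\ \tau=\infty].$$
On $F^c\cap\{\tau\le\ell\}$ we have $\beta_\tau\le u/32$, and
$$\mathbb P[B,\ \tau\le\ell,\ \beta_\tau\le u/32]\le u/32.$$
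The same argument applies to $B'$ after replacing $O$ by $-O$. Therefore
$$\mathbb P\left[F^c,\ |T'-g(y)|>r+w\right]\le\frac u{16}+\frac{1152}{\ell w^4}.\tag{6.2}$$

On $F$, let $T'$ be the estimator of Proposition 1 built from the last $\ell$ copies, the prior being the posterior after $\ell$ steps. Its conditional quadratic risk is at most $\mu_\ell\le2/\sqrt\ell$. By Markov's inequality,
$$\mathbb P\left[F,\ |T'-g(y)|>w\right]\le\frac{4u}{\sqrt\ell\,w^2}\le\frac u8+\frac{32}{\ell w^4}.$$
Adding this to (6.2) proves the proposition. $\square$

### 6.4 Proof of the lower bound in Theorem 2

Set
$$s=\left\lfloor\frac1{36\varepsilon^2}\right\rfloor\ge\frac1{72\varepsilon^2},\qquad L=2+\left\lfloor5184\,n\varepsilon^4\right\rfloor.$$
Take $M=sL$ anticommuting observables with uniform weights, indexed by $(i,l)$ with $i\le s$ and $l\le L$. Draw the $s$ rows of $\theta$ independently. Each row is zero with probability $1/2$. Otherwise it has a single nonzero entry, equal to $3\varepsilon$, in a uniformly chosen position. Then $|\theta|\le1/2$, and we use the states (2.1).

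The outcome probabilities of any single-copy measurement have the form $a_x+b_x\cdot\theta$. They are nonnegative on the unit ball, so $|b_x|\le a_x$, and $\sum_xa_x=1$. In particular they are at least $a_x/2$ when $|\theta|\le1/2$.

Fix a sequential estimator. Let $Z_{il}$ be the sum, over the $n$ measurements actually performed, of $\sum_{x:\,a_x>0}b_{x,il}^2/a_x$. Then $\sum_{i,l}Z_{il}\le n$ surely.

Suppose that row $i$ of $\theta$ is zero, and let $\theta'$ be obtained by setting $\theta'_{il}=3\varepsilon$. We apply the chain rule for the Kullback–Leibler divergence $K$ and bound each step by the $\chi^2$ divergence. This gives
$$K(\mathbb P_{\rho_\theta},\mathbb P_{\rho_{\theta'}})\le18\varepsilon^2\,\mathbb E_{\rho_\theta}[Z_{il}].$$
Conditioning the prior on row $i$ being zero multiplies the expectation of $Z_{il}$ by at most 2. The average of these divergences, over $(i,l)$ and over the other rows, is thus at most
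$$\frac{36n\varepsilon^2}{sL}\le\frac12.$$
By Pinsker's and Jensen's inequalities, the corresponding average total variation distance is at most $1/2$.

An estimate of $\theta_{il}$ with accuracy $\varepsilon$ distinguishes $\theta$ from $\theta'$. Each of the two configurations of row $i$ has prior probability at least $1/(2L)$. The probability of an error at $(i,l)$, averaged over the prior and over $(i,l)$, is therefore at least $1/(4L)$. Hence
$$\Gamma(n,\varepsilon)\ge\frac1{8+20736\,n\varepsilon^4}.\qquad\square$$
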